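\documentclass[12pt, leqno]{article}
\usepackage{amsmath, amsthm, amssymb, bm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand*{\norm}[1]{\lVert #1 \rVert}
\newcommand{\dd}{{\mathrm d}}

\title{A Supermartingale for the Replicator Coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The replicator coalescent is a death chain in which blocks of $k$ types merge in pairs at type-dependent rates. Kyprianou, Pe\~naloza and Rogers proved that, as the initial number of blocks $N$ grows, its time-changed vector of type proportions converges to the solution of a replicator equation. We give a short proof of their theorem. The squared distance to the solution, plus the reciprocal of the number of blocks, is a supermartingale after exponential discounting, and one maximal inequality finishes the argument. The proof covers all non-negative rates and all initial proportions, and gives an explicit error bound, of order $N^{-1/2}$ when the initial proportions are matched.
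\medskip

\noindent{\bf Key words:} coalescent, replicator equation, fluid limit, supermartingale.

\medskip

\noindent{\bf MSC 2020:} 60J90, 60J27, 60F17.
\end{abstract}

\section{Introduction}

The aim of this note is to give a simpler proof of the limit theorem from which the {\it replicator coalescent} of Kyprianou, Pe\~naloza and Rogers \cite{KPR} takes its name. The model consists of finitely many blocks, each carrying a type in $\{1,\cdots,k\}$, and is parametrised by a matrix $\bm C=(C_{i,j})$ with non-negative entries. Counting the blocks of each type gives a continuous-time Markov chain $(\bm n(t),t\geq0)$ on $\mathbb N^k_*=\{0,1,2,\cdots\}^k\setminus\{\bm 0\}$. Two kinds of event can occur in the state $(n_1,\cdots,n_k)$.
\begin{itemize}
\item At total rate $C_{i,i}\binom{n_i}{2}$, two blocks of type $i$ are replaced by one of type $i$.
\item For $j\neq i$, at total rate $C_{i,j}n_in_j$, a block of type $i$ and a block of type $j$ are replaced by one of type $i$.
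\end{itemize}
Let $\mathbb P_{\bm\eta}$ be the law of the chain when $\bm n(0)=\bm\eta$. Keeping the notation of \cite{KPR}, we put $\arg(\bm\eta)=\bm\eta/\norm{\bm\eta}_1$ and record the number of blocks and the type proportions as
\[
\sigma(t)=\norm{\bm n(t)}_1\qquad\text{and}\qquad \bm r(t)=\arg(\bm n(t)).
\]
The latter takes values in the simplex $\mathcal S^k=\{\bm u\in[0,1]^k:\sum_i u_i=1\}$, whose vertices we call $\bm e_1,\cdots,\bm e_k$.

\begin{definition}
For $\bm r_0\in\mathcal S^k$, a sequence $(\bm\eta^N,N\geq1)$ in $\mathbb N^k_*$ tends to $(\bm r_0,0)$ when $\norm{\bm\eta^N}_1=N$ for every $N$ and $\arg(\bm\eta^N)\to\bm r_0$.
\end{definition}

Theorem 1 of \cite{KPR} says that, along such a sequence, a time change of $\bm r$ has a deterministic limit. Its proof passes through five lemmas and a corollary. The process is split into a martingale and a compensator, and the second moment of the martingale is estimated. A coupling with Kingman's coalescent, together with the speed at which that process comes down from infinity, shows that enough blocks survive for the estimate to be useful. Doob's inequality and Gr\"onwall's lemma then give the limit. One could instead turn to general fluid limit theory, which goes back to Kurtz \cite{Kurtz}, for instance to Theorem 4.1 of Darling and Norris \cite{DN}. This moves the martingale estimate and the Gr\"onwall argument into the cited theorem, but one must still bound the drift error, the variance and the probability that too many blocks are lost.

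\medskip

We replace all of these steps by one inequality for the generator, valid at every state of the chain. The principle is classical: a non-negative Lyapunov function bounds exit probabilities through the supermartingale maximal inequality, as in Kushner \cite{Kushner}. The use of squared errors also has close precedents. Bansaye \cite{Bansaye} expands the squared distance between a process and a flow in order to study coming down from infinity, and then applies Gr\"onwall's lemma and the Burkholder--Davis--Gundy inequality. Armbruster and Beck \cite{AB} and Armbruster \cite{Armbruster} obtain mean-field limits by elementary second moment arguments, although with the supremum over time outside the expectation, which would not suffice here. The time change itself is that of \cite{KPR}. What we add is the observation that the squared distance becomes a Lyapunov function for the replicator coalescent once $1/\sigma$ is added to it. No localisation and no separate lower bound on $\sigma$ are then needed.

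\section{Main result}

Define the matrix $\bm B$ by
\[
B_{i,j}=C_{j,i}\quad\text{for }j\neq i,\qquad B_{i,i}=\tfrac12C_{i,i},
\]
so that $\bm A=-\bm B$ is the payoff matrix used in \cite{KPR}. The {\it $\bm A$-replicator equation} is
\begin{equation}\label{rep}
\dot x_i(t)=x_i(t)\big([\bm A\bm x(t)]_i-\bm x(t)^T\bm A\bm x(t)\big),\qquad i=1,\cdots,k.
\end{equation}
From any point of $\mathcal S^k$ it has a unique solution, which remains in $\mathcal S^k$ for all $t\geq0$; see Chapter 7 of \cite{HS}. Comparing coordinates shows that \eqref{rep} is the equation $\dot{\bm x}=\bm F(\bm x)$, where
\begin{equation}\label{F}
\bm F(\bm u)=\sum_{i=1}^k u_i[\bm B\bm u]_i(\bm u-\bm e_i).
\end{equation}
As $\bm F$ is a polynomial, it has a finite Lipschitz constant $L$ on $\mathcal S^k$ for the Euclidean norm $\norm{\cdot}_2$. Set
\[
b=\max_{i,j}B_{i,j}\qquad\text{and}\qquad K=\max\{2L,9b\}.
\]
These constants depend only on $\bm C$. Finally, for $t\geq0$, let
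\[
\tau(t)=\inf\Big\{s>0:\int_0^s\sigma(v)\,\dd v>t\Big\}\qquad\text{and}\qquad\bm R(t)=\bm r(\tau(t)).
\]

\begin{theorem}\label{main}
Let $\bm x$ solve \eqref{rep} with $\bm x(0)=\bm r_0\in\mathcal S^k$. For every $\bm\eta\in\mathbb N^k_*$ and $T>0$,
\begin{equation}\label{bound}
\mathbb E_{\bm\eta}\Big[\sup_{t\leq T}\norm{\bm R(t)-\bm x(t)}_1\Big]
\leq 2\sqrt k\,{\rm e}^{KT/2}\Big(\norm{\arg(\bm\eta)-\bm r_0}_2^2+\frac1{\norm{\bm\eta}_1}\Big)^{1/2}.
\end{equation}
Consequently, whenever $(\bm\eta^N,N\geq1)$ tends to $(\bm r_0,0)$,
\begin{equation}\label{limit}
\lim_{N\to\infty}\mathbb E_{\bm\eta^N}\Big[\sup_{t\leq T}\norm{\bm R(t)-\bm x(t)}_1\Big]=0.
\end{equation}
If, in addition, $\bm x(t)\to\bm x^*$ as $t\to\infty$, then
\begin{equation}\label{stable}
\lim_{t\to\infty}\lim_{N\to\infty}\mathbb E_{\bm\eta^N}\big[\norm{\bm R(t)-\bm x^*}_1\big]=0.
\end{equation}
\end{theorem}

The limits \eqref{limit} and \eqref{stable} make up Theorem 1 of \cite{KPR}. There, both are stated under the assumptions that $\bm x(t)\to\bm x^*$ and that $\bm r_0$ has strictly positive entries.

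\medskip

In Section \ref{super} we construct the supermartingale, and in Section \ref{proofsect} we deduce Theorem \ref{main}. Section \ref{remarks} comments on the reach of the argument. The proof calls on two textbook facts, for which see Chapters 4 and 2 of \cite{EK} respectively.
\begin{itemize}
\item {\it Dynkin's formula.} If $Z$ is a finite-state Markov chain with generator $Q$, and $g(t,z)$ is continuously differentiable in $t$, then $g(t,Z(t))-\int_0^t(\partial_s+Q)g(s,Z(s))\,\dd s$ is a martingale.
\item {\it Ville's inequality} \cite{Ville}. If $M$ is a non-negative right-continuous supermartingale, then $\mathbb P(\sup_{t\geq0}M(t)\geq\lambda)\leq\mathbb E[M(0)]/\lambda$ for all $\lambda>0$.
\end{itemize}

\section{Supermartingale construction}\label{super}

Fix $\bm\eta$ and $\bm x$ as in Theorem \ref{main}, and put $\bm Z(t)=\bm n(\tau(t))$. The chain $\bm n$ moves from $\bm z$ to $\bm z-\bm e_i$ at rate
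\[
\sum_{j\neq i}C_{j,i}z_jz_i+C_{i,i}\binom{z_i}2=z_i[\bm B(\bm z-\bm e_i)]_i.
\]
Since $1\leq\sigma\leq\norm{\bm\eta}_1$, the map $s\mapsto\int_0^s\sigma(v)\,\dd v$ is an increasing bijection of $[0,\infty)$, with inverse $\tau$. Thus $\bm Z$ visits the same states as $\bm n$, with the exponential holding time at $\bm z$ multiplied by $\norm{\bm z}_1$. It is therefore a Markov chain on the finite set $\{\bm z\in\mathbb N^k_*:\norm{\bm z}_1\leq\norm{\bm\eta}_1\}$, with generator
\begin{equation}\label{Q}
Qf(\bm z)=\sum_{i}\frac{z_i}{\norm{\bm z}_1}[\bm B(\bm z-\bm e_i)]_i\big(f(\bm z-\bm e_i)-f(\bm z)\big),\qquad\norm{\bm z}_1\geq2,
\end{equation}
and $Qf(\bm z)=0$ when $\norm{\bm z}_1=1$. Here and in the next proof, $i$ runs over the types with $z_i\geq1$.

\medskip

When $m$ blocks remain, both the variance rate of $\bm R$ and the gap between its drift and $\bm F$ are of order $1/m$. So is the rate at which $1/m$ itself increases. This motivates the choice
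\[
V(t,\bm z)=\norm{\arg(\bm z)-\bm x(t)}_2^2+\frac1{\norm{\bm z}_1}.
\]

\begin{lemma}\label{key}
Under $\mathbb P_{\bm\eta}$, the process $M(t)={\rm e}^{-Kt}V(t,\bm Z(t))$, $t\geq0$, is a non-negative supermartingale.
\end{lemma}

\begin{proof}
By Dynkin's formula with $g={\rm e}^{-Kt}V$, it is enough to show that $(\partial_t+Q)V\leq KV$. We use that $\mathcal S^k$ has Euclidean diameter at most $\sqrt2$, and that $0\leq[\bm B\bm v]_i\leq b$ for $\bm v\in\mathcal S^k$.

\medskip

Fix $(t,\bm z)$ and write $m=\norm{\bm z}_1$, $\bm u=\bm z/m$ and $\bm x=\bm x(t)$. Suppose first that $m\geq2$, and let $\bm u^i=(\bm z-\bm e_i)/(m-1)\in\mathcal S^k$ be the proportions after the loss of a block of type $i$. Then
\begin{equation}\label{step}
\bm u^i-\bm u=\frac{\bm u-\bm e_i}{m-1}=\frac{\bm u^i-\bm e_i}{m}.
\end{equation}
Expanding the square in $V$ with the first equality in \eqref{step} gives
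\begin{align*}
(m-1)\big(V(t,\bm z-\bm e_i)-V(t,\bm z)\big)
&=2(\bm u-\bm x)\cdot(\bm u-\bm e_i)+\frac{\norm{\bm u-\bm e_i}_2^2}{m-1}+\frac1m\\
&\leq2(\bm u-\bm x)\cdot(\bm u-\bm e_i)+\frac5m.
\end{align*}
By \eqref{Q}, this jump has rate $(m-1)u_i[\bm B\bm u^i]_i$. Hence
\[
QV(t,\bm z)\leq\sum_iu_i[\bm B\bm u^i]_i\,2(\bm u-\bm x)\cdot(\bm u-\bm e_i)+\frac{5b}m.
\]
The last expression in \eqref{step} shows that $|[\bm B\bm u^i]_i-[\bm B\bm u]_i|\leq b/m$, and we also have $|2(\bm u-\bm x)\cdot(\bm u-\bm e_i)|\leq4$. Replacing $\bm u^i$ by $\bm u$ therefore changes the sum by at most $4b/m$, so that, by \eqref{F},
\begin{equation}\label{QV}
QV(t,\bm z)\leq2(\bm u-\bm x)\cdot\bm F(\bm u)+\frac{9b}m.
\end{equation}
This holds for $m=1$ as well, since then $QV=0$ and $\bm u$ is a vertex, where $\bm F$ vanishes. Adding $\partial_tV=-2(\bm u-\bm x)\cdot\bm F(\bm x)$ to \eqref{QV} and using the Lipschitz property of $\bm F$, we conclude that
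\[
(\partial_t+Q)V(t,\bm z)\leq2L\norm{\bm u-\bm x}_2^2+\frac{9b}m\leq KV(t,\bm z).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsect}

The supermartingale $M$ controls the squared error along the whole path, and it starts near zero when $\bm\eta$ is large with proportions close to $\bm r_0$. This is all that we need.

\begin{proof}[Proof of Theorem \ref{main}]
Let $D=\sup_{t\leq T}\norm{\bm R(t)-\bm x(t)}_2$ and $\delta=({\rm e}^{KT}V(0,\bm\eta))^{1/2}$. Since $D^2\leq{\rm e}^{KT}\sup_{t\geq0}M(t)$, Lemma \ref{key} and Ville's inequality give $\mathbb P_{\bm\eta}(D\geq\varepsilon)\leq\delta^2/\varepsilon^2$ for all $\varepsilon>0$. Therefore
\[
\mathbb E_{\bm\eta}[D]\leq\int_0^\infty\min\{1,\delta^2/\varepsilon^2\}\,\dd\varepsilon=2\delta.
\]
As $\norm{\cdot}_1\leq\sqrt k\norm{\cdot}_2$, this proves \eqref{bound}, and \eqref{limit} follows on taking $\bm\eta=\bm\eta^N$. By \eqref{limit} and the triangle inequality, the inner limit in \eqref{stable} exists and equals $\norm{\bm x(t)-\bm x^*}_1$, which tends to zero by assumption.
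\end{proof}

\section{Concluding remarks}\label{remarks}

The comparison with Kingman's coalescent is used in \cite{KPR} to show that $\tau(T)$ and $1/\sigma(\tau(T))$ vanish in the limit. Here these facts are by-products. Indeed, take $\norm{\bm\eta}_1=N$ and $\bm r_0=\arg(\bm\eta)$, so that $M(0)=1/N$. Lemma \ref{key} and the identity $\tau(T)=\int_0^T\sigma(\tau(t))^{-1}\dd t$ then give
\[
\mathbb E_{\bm\eta}\Big[\frac1{\sigma(\tau(T))}\Big]\leq\frac{{\rm e}^{KT}}N\qquad\text{and}\qquad\mathbb E_{\bm\eta}[\tau(T)]\leq\frac{T{\rm e}^{KT}}N.
\]

With the same choice of $\bm r_0$, the right-hand side of \eqref{bound} is $2(k{\rm e}^{KT}/N)^{1/2}$. The approximation thus remains valid, uniformly over initial states with $N$ blocks, up to time $T=c\log N$ for any $c>0$ with $cK<1$. The bound does not, however, follow the process until only a fixed number of blocks is left, and we make no claim on the conjectures about entrance laws in the final section of \cite{KPR}.

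\end{document}
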